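# A short proof of the Sobolev index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber proved an index theorem for bounded Sobolev symbols over a semifinite von Neumann algebra with an action of $\mathbb T^{n_0}\times\mathbb R^{n_1}$. We give a short proof of the full theorem, in both parities and for infinite traces. We smooth the Dirac phase on a ball of radius $1/\varepsilon$ and let $\varepsilon\to0$ in the Calderón–Fedosov formula. Terms with too few commutators vanish identically, the term with too many tends to zero, and the remaining terms converge to the Chern number. The analysis consists of one geometric series and one dominated convergence argument.

## 1. The theorem

Let $M$ be a von Neumann algebra with a semifinite normal faithful trace $\tau$. Let $\alpha$ be a weakly continuous $\tau$-preserving action of $G=\mathbb T^{n_0}\times\mathbb R^{n_1}$, where $\mathbb T=\mathbb R/\mathbb Z$. We view it as an action of $\mathbb R^n$, with $n=n_0+n_1$. The crossed product $N=M\rtimes_\alpha G\supset M$ carries the dual trace $\hat\tau$. Traces are extended to matrices by the unnormalized matrix trace.

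The canonical unitaries of $N$ are $e^{2\pi it\cdot D^0}$, where $D^0$ is an $n$-tuple of commuting self-adjoint operators. Fix any $x_0\in\mathbb R^n$ and put
$$D=D^0+x_0,\qquad U_t=e^{-it\cdot D},\qquad \beta_t(a)=U_taU_t^*=\alpha_{-t/2\pi}(a).$$

The Sobolev space $W^1_p$ consists of those $b\in L^p(M)$ for which the derivatives $\nabla_jb=\partial_{t_j}\beta_t(b)|_{t=0}$ exist in $L^p(M)$. They obey the Leibniz rule on the $*$-algebra $M\cap W^1_p$. We write $db=\sum_j\nabla_jb\,dt_j$, let $d$ annihilate scalar matrices, and multiply forms by the exterior product. On top-degree forms, $\tau(y\,dt_1\cdots dt_n)=\tau(y)$.

Let $k=\lfloor n/2\rfloor$ and let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitary matrices of size $2^k$. Put $\gamma_0=(-i)^k\gamma_1\cdots\gamma_n$. For odd $n$ choose the matrices so that $\gamma_0=1$.

The Dirac phase is $F=\gamma\cdot D/|D|$. On $\ker D$ let $F$ be any fixed self-adjoint unitary matrix, anticommuting with $\gamma_0$ if $n$ is even. For odd $n$ put $P=(1+F)/2$. For even $n$ write
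$$\gamma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F=\begin{pmatrix}0&F_+^*\\F_+&0\end{pmatrix}.$$
Finally set
$$c_{2k}=\frac{(2\pi i)^k}{k!},\qquad c_{2k+1}=\frac{i(\pi i)^k}{(2k+1)!!}.$$

**Theorem** (Sobolev index theorem, [SS, §3.4]). *Let $n<p\le n+1$. Let $a$ be a matrix over $M$ and $a_0$ a scalar matrix such that $b=a-a_0$ has entries in $M\cap W^1_p$. Then $[F,a]\in L^{n+1}(N)$. Moreover:*

*(i) If $n$ is odd and $a=u$, $a_0=u_0$ are unitary, then $PuP+1-P$ is Breuer–Fredholm and*
$$\operatorname{Ind}(PuP+1-P)=-c_n\,\tau\big((u^*-u_0^*)\,du\,(du^*du)^k\big).$$

*(ii) If $n$ is even and $a=e$, $a_0=e_0$ are projections, then $eF_+e+1-e$ is Breuer–Fredholm and*
$$\operatorname{Ind}(eF_+e+1-e)=c_n\,\tau\big((e-e_0)(de)^n\big).$$

In particular the Hankel operator $Pu(1-P)=\frac12P[F,u]$ lies in $L^{n+1}(N)$. Other values of $p$ are treated in Section 6. The sign in (i) is that of the detailed statement in [SS, §3.4].

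### Previous results

For $n=1$ and norm-differentiable symbols, this extension of the Noether–Gohberg–Krein theorem is due to Lesch [L] and Phillips–Raeburn [PR]. Versions for smooth symbols in higher dimensions were derived from the semifinite local index formula [A, BR, BS]. For Sobolev symbols over disordered noncommutative tori, the formula was proved in [BES, PLB, PS] using Connes' triangle identity [C] and its higher-dimensional analogues.

The general theorem is due to Schulz-Baldes and Stoiber [SS], and theirs is the only proof of it that I know. It has two parts.

* **Summability** is deduced from a noncommutative Peller criterion. This requires Arveson spectra, a theory of Besov spaces, $L^2$ and $L^\infty$ estimates for weighted Hankel operators, and interpolation of an analytic family of operators [SS, Ch. 2 and §§3.1–3.2].
* **The index formula** is obtained by approximating the symbols, discretizing the Dirac phase, averaging over $x_0$, and invoking the higher-dimensional geometric identity from [PS].

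### What is new

The new contribution is the proof, which uses none of those ingredients. Summability follows in a few lines by decomposing the Dirac phase dyadically, instead of the symbol (Lemma 1). The geometric identity is replaced by a scaling limit whose constant is an elementary radial integral (Lemma 2). The same argument covers all groups $G$, all offsets $x_0$, and both finite and infinite traces.

Several devices are classical. The doubling trick is Connes' [C], and the trace formula for a pair of projections is from Avron–Seiler–Simon [ASS]. Computing an index in a semiclassical limit goes back to Fedosov and Hörmander; see [H, §19.3] and [ENN]. Combining scaling with the vanishing of Clifford traces is Getzler's idea [G]. The point here is that Clifford traces remove all divergent terms exactly, before any expansion in $\varepsilon$. One derivative in $L^p$ is therefore enough.

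## 2. Standard tools

Replacing $M$ by a matrix algebra over it, we assume $a,a_0\in M$, with $a_0$ commuting with $D$. The parameter $\varepsilon$ runs through $1,\frac12,\frac14,\dots$, and constants $C$ do not depend on it.

**$L^q$-spaces.** We use the noncommutative Hölder inequality and Riesz–Thorin theorem [PX]. The group $\beta$ acts isometrically and strongly continuously on $L^q(M)$ for $1\le q<\infty$.

**The dual trace.** By its construction [T, Ch. X; L], it satisfies $\hat\tau(y^*y)=\int_G\tau(y(t)^*y(t))\,dt$ for $y=\int_Gy(t)e^{2\pi it\cdot D^0}dt$. Let $\nu$ be the product of counting and Lebesgue measure on $x_0+(\mathbb Z^{n_0}\times\mathbb R^{n_1})$. Let $g,h$ be bounded Borel functions of bounded support. Plancherel's theorem gives
$$\|y\,h(D)\|_2=\|y\|_2\|h\|_{L^2(\nu)}\qquad(y\in M\cap L^2).$$
Factoring $y\in M\cap L^1$ into two elements of $M\cap L^2$ and polarizing gives
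$$\hat\tau\big(g(D)\,y\,h(D)\big)=\tau(y)\int gh\,d\nu,\qquad \|g(D)\,y\,h(D)\|_1\le\|y\|_1\|g\|_2\|h\|_2. \tag{1}$$
We have $\nu\{|x|\le R\}\le CR^n$ for $R\ge1$. So Riesz–Thorin between the exponents $2$ and $\infty$ gives
$$\|y\,h(\varepsilon D)\|_q+\|h(\varepsilon D)\,y\|_q\le C_h\,\varepsilon^{-n/q}\|y\|_q\qquad(q\ge2). \tag{2}$$

**The index.** Let $Q$ be a projection and $V$ a unitary with $[Q,V]\in L^{2k+2}$, and put $T=QVQ$. Then $T+1-Q$ is Breuer–Fredholm. Its index $\operatorname{ind}(Q,V)$ is constant along norm-continuous paths of such pairs [PR, Appendix B]. The Calderón–Fedosov formula reads
$$\operatorname{ind}(Q,V)=\hat\tau\big((Q-T^*T)^{k+1}\big)-\hat\tau\big((Q-TT^*)^{k+1}\big). \tag{3}$$
It holds because the phase of $T$ intertwines $T^*T$ and $TT^*$ away from their kernels.

**Clifford traces.** If $l\le n$ and $l\equiv n \pmod 2$, then
$$\operatorname{tr}(\gamma_0\gamma_{j_1}\cdots\gamma_{j_l})=\begin{cases}(2i)^k\operatorname{sgn}(j_1,\dots,j_n)&\text{if }(j_1,\dots,j_l)\text{ is a permutation of }(1,\dots,n),\\0&\text{otherwise.}\end{cases} \tag{4}$$
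Indeed, if an index $j$ is missing, conjugation by $\gamma_j$ reverses the sign of the product. Otherwise use $\gamma_1\cdots\gamma_n=i^k\gamma_0$ and $\gamma_0^2=1$.

## 3. Summability

Fix a smooth real radial function $\theta$ on $\mathbb R^n$ that equals $\pi/2$ near $0$ and vanishes for $|x|\ge1$. Define smooth functions
$$f(x)=\cos\theta(x)\,\frac{x}{|x|},\qquad \rho(x)=\sin\theta(x),$$
and operators depending on $\varepsilon$,
$$F_\varepsilon=\gamma\cdot f(\varepsilon D),\qquad r=\rho(\varepsilon D),\qquad X_j=[f_j(\varepsilon D),b],\qquad X=[F_\varepsilon,a]=\sum_j\gamma_jX_j.$$

The vector-valued function $\phi=f-f(\cdot/2)$ is smooth and compactly supported. By telescoping,
$$f^L:=f-f(2^{-L}\,\cdot)=\sum_{m=0}^{L-1}\phi(2^{-m}\,\cdot). \tag{5}$$
Since $f(0)=0$, we have $f^L\to f$ boundedly and pointwise.

For $g\in C_c^\infty(\mathbb R^n)$ write $g(x)=\int\hat g(t)e^{-it\cdot x}dt$. Then
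$$[g(\varepsilon D),b]=\int\hat g(t)\,(\beta_{\varepsilon t}b-b)\,U_{\varepsilon t}\,dt. \tag{6}$$

**Lemma 1.** *We have $\|X_j\|_{n+1}\le C\varepsilon^{\delta}$ with $\delta=\frac{p-n}{n+1}>0$, and $[F,a]\in L^{n+1}(N)$.*

*Proof.* Put $q=n+1$. From $\|\beta_tb-b\|_p\le C|t|$ and $\|\beta_tb-b\|_\infty\le C$ we get $\|\beta_tb-b\|_q\le C|t|^{p/q}$. For $g,h\in C_c^\infty$, (6) and (2) therefore give
$$\|h(\varepsilon D)[g(\varepsilon D),b]\|_q\le C\varepsilon^{-n/q}\int|\hat g(t)|\,\|\beta_{\varepsilon t}b-b\|_q\,dt\le C\varepsilon^\delta .$$
Taking adjoints gives the same bound with $h(\varepsilon D)$ on the right. Choose $h$ with $hg=g$. Then
$$[g(\varepsilon D),b]=h(\varepsilon D)[g(\varepsilon D),b]+[h(\varepsilon D),b]\,g(\varepsilon D),$$
so $\|[g(\varepsilon D),b]\|_q\le C_g\varepsilon^\delta$.

By (5), $X_j=\sum_{m\ge0}[\phi_j(2^{-m}\varepsilon D),b]$ strongly, with bounded partial sums. The series converges absolutely in $L^q$, to the same limit, and
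$$\|X_j\|_q\le C\sum_{m\ge0}(2^{-m}\varepsilon)^\delta\le C\varepsilon^\delta.$$

Finally, $F-F_\varepsilon$ is a bounded function of $D$ with bounded support, and $b\in M\cap L^p\subset L^q$. So $[F-F_\varepsilon,b]\in L^q$ by (2). ∎

## 4. The scaling limit

The volume $v_n$ of the unit ball is $\pi^k/k!$ for even $n$ and $2^{k+1}\pi^k/(2k+1)!!$ for odd $n$. Hence
$$\kappa_n:=(2i)^ki^nv_n=\begin{cases}(-1)^kc_n&n\text{ even},\\(-1)^k2^nc_n&n\text{ odd}.\end{cases}$$
Define $\bar p$ by $1/\bar p+n/p=1$. Then $\bar p\ge n+1\ge p$, so $M\cap L^p\subset L^{\bar p}$.

**Lemma 2.** *For $y_1,\dots,y_n\in M$ and $z\in M\cap L^p$,*
$$\lim_{\varepsilon\to0}\hat\tau\big(\gamma_0\,r\,y_1X\cdots y_nX\,z\,r\big)=\frac{2\kappa_n}{n+2}\,\tau\big(y_1\,db\cdots y_n\,db\;z\big).$$

*Proof.* Fix indices $j_1,\dots,j_n$ and set
$$I_\varepsilon=\hat\tau(r\,y_1X_{j_1}\cdots y_nX_{j_n}\,z\,r).$$
This is defined because the $X_j$ and $zr$ lie in $L^{n+1}$.

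*An exact formula.* For vectors $t^1,\dots,t^n\in\mathbb R^n$ put $s^l=t^1+\dots+t^l$ and $s^0=0$. Define
$$A_\varepsilon=\tau\Big(\prod_{l=1}^n\beta_{\varepsilon(s^{l-1}-s^n)}\Big(y_l\,\frac{\beta_{\varepsilon t^l}b-b}{\varepsilon}\Big)\cdot z\Big),\qquad B_\varepsilon=\varepsilon^n\int\rho(\varepsilon x)^2e^{-is^n\cdot\varepsilon x}\,d\nu(x),$$
with the product ordered from left to right. Hölder's inequality with exponents $p,\dots,p,\bar p$ gives
$$|A_\varepsilon B_\varepsilon|\le C|t^1|\cdots|t^n|. \tag{7}$$

For the moment replace $f$ by $f^L$ in the definition of the $X_j$. Insert (6) for each commutator, move all the unitaries $U$ to the right, and use (1) and the invariance of $\tau$. This gives
$$I_\varepsilon=\int\varphi_{j_1}(t^1)\cdots\varphi_{j_n}(t^n)\,A_\varepsilon B_\varepsilon\;dt^1\cdots dt^n, \tag{8}$$
with $\varphi=\widehat{f^L}$. The trace passes under the integral because, by (1) and Hölder's inequality, the operator-valued integrand is continuous and integrable in $L^1(N)$.

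Now let $L\to\infty$. By (5), $\widehat{f^L}=\sum_{m<L}2^{mn}\hat\phi(2^m\,\cdot)$. The $m$-th term has norm $C2^{-m}$ in $L^1(|t|\,dt)$, so the sum converges there to some $\varphi$. Differentiating $f^L$ and passing to the limit shows that
$$\int t\,\varphi_j(t)e^{-it\cdot x}\,dt=i\operatorname{grad}f_j(x). \tag{9}$$
The truncated commutators converge to $X_j$ in $L^{n+1}$ by Lemma 1. In view of (7), formula (8) therefore holds for $f$ itself, with this $\varphi$.

*The limit.* As $\varepsilon\to0$, each of the first $n$ factors in $A_\varepsilon$ converges in $L^p$, and $B_\varepsilon$ is a Riemann sum in the discrete variables. Thus
$$A_\varepsilon\to\tau\big(y_1(t^1\cdot\nabla b)\cdots y_n(t^n\cdot\nabla b)\,z\big),\qquad B_\varepsilon\to\int\rho(x)^2e^{-is^n\cdot x}\,dx.$$
Dominated convergence, Fubini's theorem and (9) give
$$I_\varepsilon\to i^n\sum_{\mu_1,\dots,\mu_n}\tau(y_1\nabla_{\mu_1}b\cdots y_n\nabla_{\mu_n}b\;z)\int\rho^2\,\partial_{\mu_1}f_{j_1}\cdots\partial_{\mu_n}f_{j_n}\,dx.$$
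Multiply by the trace (4) and sum over $j_1,\dots,j_n$. The limit in the lemma is then
$$(2i)^ki^n\,\tau(y_1\,db\cdots y_n\,db\;z)\int\rho^2\det f'\,dx.$$
Write $\cos\theta(x)=\sigma(|x|)$. Then $\rho^2=1-\sigma^2$ and $\det f'=\sigma'\,(\sigma/|x|)^{n-1}$. In polar coordinates,
$$\int\rho^2\det f'\,dx=nv_n\int_0^1(1-\sigma^2)\sigma^{n-1}d\sigma=\frac{2v_n}{n+2}.\qquad∎$$

## 5. Proof of the index formulas

### Doubling

For $0\le\lambda\le1$, with $\theta$ standing for $\theta(\varepsilon D)$, put
$$\tilde F_\lambda=\begin{pmatrix}\cos(\lambda\theta)F&\sin(\lambda\theta)\\ \sin(\lambda\theta)&-\cos(\lambda\theta)F\end{pmatrix},\qquad \tilde a=\begin{pmatrix}a&0\\0&a_0\end{pmatrix}.$$
The $\tilde F_\lambda$ form a norm-continuous path of self-adjoint unitaries. The difference $\tilde F_\lambda-\tilde F_0$ is a bounded function of $D$ with bounded support. So by Lemma 1 and (2),
$$[\tilde F_\lambda,\tilde a]=[\tilde F_\lambda,b\oplus0]\in L^{n+1}.$$

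For odd $n$ consider the pair $(Q,V)=(\frac12(1+\tilde F_\lambda),\tilde u)$. For even $n$, $\tilde F_\lambda$ anticommutes with $\Gamma=\gamma_0\oplus(-\gamma_0)$. In this case take $Q=\tilde e$ and let $V$ be the block of $\tilde F_\lambda$ from $\Gamma=1$ to $\Gamma=-1$, namely
$$V=\begin{pmatrix}\cos(\lambda\theta)F_+&\sin(\lambda\theta)\\ \sin(\lambda\theta)&-\cos(\lambda\theta)F_+^*\end{pmatrix}.$$

At $\lambda=0$ each pair is the direct sum of the pair in the Theorem and a commuting pair, which has index zero. So the index $J$ in the Theorem can be computed at $\lambda=1$, for every $\varepsilon$. There
$$\tilde F:=\tilde F_1=\begin{pmatrix}F_\varepsilon&r\\r&-F_\varepsilon\end{pmatrix},\qquad K:=[\tilde F,\tilde a]=\begin{pmatrix}X&-br\\rb&0\end{pmatrix}.$$

We shall expand products of $n+2$ matrices of the shape of $K$. Each diagonal entry is a sum of words. Every word is trace class, since $X$, $br$ and $rb$ are bounded and in $L^{n+1}$. Off-diagonal factors occur in pairs, so a word contains $n+2$, $n$, $n-2,\dots$ factors $X$. Under $\hat\tau(\gamma_0\,\cdot)$:

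* the word with $n+2$ factors $X$ contributes $o(1)$ as $\varepsilon\to0$, by Lemma 1;
* a word with fewer than $n$ factors $X$ contributes exactly $0$, by (4).

Only the words with exactly $n$ factors $X$ remain, and Lemma 2 evaluates them.

### The odd case

Replacing $u$ by $u_0^*u$ changes neither side of (i), so assume $u_0=1$. Put $Q'=V^*QV$ and $A=Q-Q'$. Then $A^2$ commutes with $Q$ and $Q'$, and
$$Q-T^*T=QA^2,\qquad V^*(Q-TT^*)V=Q'A^2.$$
So (3) gives $J=\hat\tau(A^{n+2})$. Since $-u^*b=b^*$,
$$A=-\tfrac12V^*K=-\tfrac12\begin{pmatrix}u^*X&b^*r\\rb&0\end{pmatrix}.$$
The words with $n$ factors $X$ are the $n+2$ cyclic rotations of $rb\,(u^*X)^n\,b^*r$. With $\omega=u^*du$, Lemma 2 yields
$$J=-\frac{n+2}{2^{n+2}}\cdot\frac{2\kappa_n}{n+2}\,\tau(b\,\omega^nb^*)=\frac{(-1)^kc_n}{2}\big(\tau(b\,\omega^n)+\tau(\omega^nb^*)\big),$$
where we used $b^*b=-b-b^*$. From $\omega=-du^*\,u$ and $\omega^2=-du^*du$ we get
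$$(-1)^kb\,\omega^n=-b^*(db\,db^*)^kdb,\qquad(-1)^k\omega^nb^*=db^*(db\,db^*)^kb.$$

These two forms have the same trace, by the following integration by parts, valid for every $b\in M\cap W^1_p$:
$$\tau\big(db^*(db\,db^*)^kb\big)+\tau\big(b^*(db\,db^*)^kdb\big)=0. \tag{10}$$
To prove (10), first replace $b$ by a mollification $\int\psi(t)\beta_t(b)\,dt$ with $\psi\in C_c^\infty$. Then $\eta=b^*(db\,db^*)^kb$ is a product of $n+1$ factors that are smooth in $L^{n+1}$. The left side of (10) is $\tau(d\eta)$, which vanishes because $\tau$ is invariant. Mollifications converge to $b$ in $W^1_p$ and in $L^{\bar p}$, so Hölder's inequality gives (10) in general.

Hence $J=-c_n\tau\big(b^*(db\,db^*)^kdb\big)$, which is (i).

### The even case

Since $\tilde e-(\tilde e\tilde F\tilde e)^2=-\tilde eK^2$ and $K^2$ commutes with $\tilde e$, (3) gives
$$J=(-1)^{k+1}\hat\tau(\Gamma\tilde eK^{n+2}).$$
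The words with $n$ factors $X$ contribute the following to $\hat\tau(\Gamma\tilde eK^{n+2})$:
$$\hat\tau(\gamma_0\,r\,e_0b\,X^nb\,r)-\sum_{j=0}^n\hat\tau\big(\gamma_0\,eX^j\,br\cdot rb\,X^{n-j}\big). \tag{11}$$

Use cyclicity, $X\gamma_0=-\gamma_0X$ and $Xe=(1-e)X$. The $j$-th term of the sum equals

* $\hat\tau(\gamma_0\,r\,be\,X^nb\,r)$ for the $k+1$ even values of $j$;
* $-\hat\tau(\gamma_0\,r\,b(1-e)X^nb\,r)$ for the $k$ odd values of $j$.

Also $e_0b=b(1-e)$. With $S=2e-1$, expression (11) therefore equals
$$-(k+1)\,\hat\tau(\gamma_0\,r\,bS\,X^nb\,r).$$
Since $2(k+1)=n+2$, Lemma 2 yields
$$J=(-1)^k\kappa_n\,\tau\big(bS(de)^nb\big)=c_n\,\tau\big(b^2S(de)^n\big).$$

Finally, $(S-2b)^2=1$ gives $2b^2S=SbS+b$. Since $S$ anticommutes with $de$, it commutes with $(de)^n$. Hence $\tau(b^2S(de)^n)=\tau(b\,(de)^n)$, which is (ii). This completes the proof of the Theorem. ∎

## 6. Complements: other values of $p$

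Nothing in this section is needed for the Theorem.

### Exponents $p>n+1$

The preface of [SS] states the hypothesis simply as $p>n$. If $\tau$ is finite, then $W^1_p\subset W^1_{n+1}$ for $p>n+1$, so the Theorem covers all $p>n$.

For infinite traces, the bound $p\le n+1$ imposed in [SS, §3.4] cannot be dropped. Let $\mathbb R$ act on $L^\infty(\mathbb R)$ by translations and put
$$u(x)=\exp\big(i(1+x^2)^{-1/4}\cos x\big).$$
Then $u-1\in W^1_p$ for every $p>2$. Here $F$ is a multiple of the Hilbert transform, so
$$\|[F,u]\|_2^2=C\int\|u(\cdot+t)-u\|_2^2\,t^{-2}\,dt=\infty.$$
Since $u$ is even, reflection exchanges $Pu(1-P)$ and $(1-P)uP$. So neither is Hilbert–Schmidt.

### Peller's estimate

Lemma 1 can be sharpened by summing dyadic blocks along diagonals, in the spirit of Janson–Peetre [JP].

**Proposition 3.** *Let $2\le q<\infty$ and $b\in M\cap L^q$. Put $w(s)=\sup_{|t|\le s}\|\beta_tb-b\|_q$ and $\varepsilon_m=2^{-m}\varepsilon$. Then*
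$$\|X_j\|_q^q\le C\sum_{m\ge0}\varepsilon_m^{-n}\,w(\varepsilon_m)^q.$$

For $q>n$, finiteness of this sum is the finite-difference definition of the Besov space $B^{n/q}_{q,q}$. Together with (2), this gives the sufficiency of the Peller criterion of [SS] for $q\ge2$.

*Proof.* Let $\Pi_0$ be the spectral projection of $D$ for $|\varepsilon x|\le1$. For $m\ge1$ let $\Pi_m$ be the one for $\frac12<|\varepsilon_mx|\le1$. Since $w(\lambda s)\le(1+\lambda)w(s)$, (2) and (6) give
$$\|\Pi_l[g(\varepsilon_mD),b]\|_q\le C_g\,\varepsilon_l^{-n/q}w(\varepsilon_m)\qquad(g\in C_c^\infty).$$

Suppose $l\le m-2$. Choose $g$ equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$. Then
$$\Pi_lX_j\Pi_m=[f_j(\varepsilon D),\Pi_lb\,\Pi_m],\qquad \Pi_lb\,\Pi_m=\Pi_l[g(\varepsilon_mD),b]\,\Pi_m.$$

Suppose $l\in\{m-1,m\}$. Then $\Pi_lX_j\Pi_m=\Pi_l[g(\varepsilon_mD),b]\,\Pi_m$ for the following $g\in C_c^\infty$. For $m\ge2$ take one fixed $g$ equal to $x_j/|x|$ on $\frac14\le|x|\le1$. For $m=0,1$ take $g$ equal to $f_j(2^m\,\cdot)$ on the unit ball.

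In all cases with $l\le m$ we obtain
$$\|\Pi_lX_j\Pi_m\|_q\le C\,2^{-(m-l)n/q}\,\varepsilon_m^{-n/q}w(\varepsilon_m).$$
Taking adjoints handles $l>m$. For fixed $m-l$ the blocks have orthogonal left supports and orthogonal right supports, so the $q$-th powers of their norms add. The remaining sum over $m-l$ is geometric. ∎

### The endpoint $p=n\ge2$

In [SS, §3.5] this case is treated separately, using double operator integrals and Cwikel estimates. It also follows from our argument.

**Corollary 4.** *The Theorem holds for $p=n\ge2$.*

*Proof.* Put $q=n+1$. We claim that
$$\sum_{m\ge0}2^{mn}w(2^{-m})^q<\infty. \tag{12}$$
Given (12), Proposition 3 and (2) show that $[F,a]$ and $X_j$ lie in $L^{q}$ and that $\|X_j\|_q\to0$. This is all that Sections 4 and 5 use from Lemma 1. They then apply with $\bar p=\infty$. In the proof of (10), bounded weak\* convergence of the mollifications replaces convergence in $L^{\bar p}$.

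The proof of (12) is the classical Littlewood–Paley argument. Write $\beta_t=e^{-it\cdot\Lambda}$ on $L^2(M)$. For $h\in C_c^\infty$, the operators $h(2^{-l}\Lambda)=\int\hat h(t)\beta_{2^{-l}t}\,dt$ are uniformly bounded on every $L^s(M)$, $1\le s\le\infty$.

Choose $\chi\in C_c^\infty$ equal to $1$ near $0$ and put $\psi=\chi-\chi(2\,\cdot)$. Then $b=\sum_{l\ge0}b_l$ in $L^q$, where $b_0=\chi(\Lambda)b$ and $b_l=\psi(2^{-l}\Lambda)b$ for $l\ge1$. With $\psi_\mu(\xi)=\psi(\xi)\xi_\mu/|\xi|^2$ we have
$$2^lb_l=i\sum_\mu\psi_\mu(2^{-l}\Lambda)\nabla_\mu b\qquad(l\ge1).$$

The map $y\mapsto(\psi_\mu(2^{-l}\Lambda)y)_l$ is bounded from $M$ to $\ell^\infty(M)$, and by the spectral theorem from $L^2$ to $\ell^2(L^2)$. By Riesz–Thorin it is bounded from $L^n$ to $\ell^n(L^n)$. Since $\|b_l\|_\infty\le C$,
$$\sum_l2^{ln}\|b_l\|_q^q\le C\sum_l2^{ln}\|b_l\|_n^n<\infty.$$

Inserting a multiplier equal to $\xi_\mu$ on the supports of $\chi$ and $\psi$ gives $\|\nabla_\mu b_l\|_q\le C2^l\|b_l\|_q$. Therefore
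$$2^{mn/q}w(2^{-m})\le C\sum_l2^{(m-l)n/q}\min(1,2^{l-m})\cdot2^{ln/q}\|b_l\|_q.$$
As $0<n/q<1$, the right side is the convolution of an $\ell^1$ sequence with an $\ell^q$ sequence. This proves (12). ∎

## References

[A] A. Andersson, *Index pairings for $\mathbb R^n$-actions and Rieffel deformations*, arXiv:1406.4078.

[ASS] J. Avron, R. Seiler, B. Simon, *The index of a pair of projections*, J. Funct. Anal. 120 (1994).

[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, *The noncommutative geometry of the quantum Hall effect*, J. Math. Phys. 35 (1994).

[BR] C. Bourne, A. Rennie, *Chern numbers, localisation and the bulk-edge correspondence for continuous models of topological phases*, arXiv:1611.06016.

[BS] C. Bourne, H. Schulz-Baldes, *Application of semifinite index theory to weak topological phases*, arXiv:1612.01613.

[C] A. Connes, *Non-commutative differential geometry*, Publ. Math. IHÉS 62 (1985).

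[ENN] G. Elliott, T. Natsume, R. Nest, *The Atiyah–Singer index theorem as passage to the classical limit in quantum mechanics*, Comm. Math. Phys. 182 (1996).

[G] E. Getzler, *A short proof of the local Atiyah–Singer index theorem*, Topology 25 (1986).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[JP] S. Janson, J. Peetre, *Paracommutators: boundedness and Schatten–von Neumann properties*, Trans. Amer. Math. Soc. 305 (1988).

[L] M. Lesch, *On the index of the infinitesimal generator of a flow*, J. Operator Theory 26 (1991).

[PLB] E. Prodan, B. Leung, J. Bellissard, *The non-commutative n-th Chern number*, arXiv:1305.2425.

[PR] J. Phillips, I. Raeburn, *An index theorem for Toeplitz operators with noncommutative symbol space*, J. Funct. Anal. 120 (1994).

[PS] E. Prodan, H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics*, Springer, 2016; arXiv:1510.08744.

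[PX] G. Pisier, Q. Xu, *Non-commutative $L^p$-spaces*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.

[SS] H. Schulz-Baldes, T. Stoiber, *Harmonic analysis in operator algebras and its applications to index theory and topological solid state systems*, Springer, 2022; arXiv:2206.07781.

[T] M. Takesaki, *Theory of Operator Algebras II*, Springer, 2003.
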